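\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,url}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{claim}{Claim}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\polys}{\textnormal{\#Polygons}}
\newcommand{\samp}{\textnormal{RandomPolygon}}
\newcommand{\detours}{\textnormal{DisjointDetours}}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{P/poly}}
\newcommand{\myprob}[3]{#1.\\ \textbf{Input:} #2.\\ \textbf{Output:} #3.}

\title{Approximately Counting and Sampling Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drawing a simple polygon through $n$ given points is easy. Whether a uniformly random one can be drawn in polynomial time has been asked since the 1990s. We show that it cannot, unless $\collapse$. This holds for points in general position, and even when an error of $1/2$ in total variation distance is allowed. Under the same assumption, the number of such polygons cannot be approximated within a factor of $2^{n^{1-\varepsilon}}$ for any $\varepsilon>0$, although a factor of $2^{O(n)}$ is trivial. The proof is a thickening argument whose gadget is chosen by an extremal principle.
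\end{abstract}

\section{Introduction}

A \emph{polygonalisation} of a finite set $Q$ in the plane is a simple polygon with vertex set $Q$. One can be constructed by sorting the points by angle around a vertex of their convex hull. Constructing a shortest one is the Euclidean travelling salesman problem, which is NP-hard~\cite{Pap}. All of them can be listed in time polynomial in the size of the output~\cite{EppList}.

Sampling and approximate counting have been less well understood. Auer and Held~\cite{AH} gave heuristics for generating random polygonalisations, and Zhu, Sundaram, Snoeyink and Mitchell~\cite{Zhu} gave a uniform sampler for the monotone ones. Uniform sampling in general appears on Erickson's list of open problems~\cite{Eri}, and the associated counting question is Problem~16 of the Open Problems Project~\cite{TOPP}. Wettstein~\cite{Wet} gave a single-exponential counting algorithm, and Marx and Miltzow~\cite{MM} improved the running time to $n^{O(\sqrt n)}$. Since $n$ points have $O(54.55^n)$ polygonalisations~\cite{SSW}, approximation within an exponential factor is trivial. The closest published hardness result that we know is Eppstein's theorem~\cite{EppTri} that exactly counting the triangulations of a polygon with holes is \#P-complete.

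This paper gives a negative answer to the sampling question, assuming that NP does not have polynomial-size circuits. It also shows that the trivial approximation factor is nearly the best possible.

Our starting point is the method by which Goldberg, Gysel and Lapinskas~\cite{GGL} showed that some easily constructed objects, such as maximal independent sets and minimal separators in bipartite graphs, are hard to count approximately. They \emph{thicken} each part of a hard instance into many parallel copies of a gadget which has slightly more configurations in one state than in another. They then show that the configurations which do not encode a solution are negligible. Eppstein~\cite{EppTri} used a geometric form of thickening, in which most triangulations select a largest non-crossing subset of a family of segments. We also thicken segments.

The difficulty is that a point set has no walls. Every gadget can exchange edges with every other, and this can change the count by as much as the intended effect does. Nor can we calculate the count. Even for two convex chains facing each other, Garc\'ia, Noy and Tejel~\cite{GNT} obtained only bounds on its growth rate.

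We avoid the calculation. We show that every polygonalisation of our point set can be cut, at negligible cost, into paths through small structures called \emph{ribbons}. We then take as our gadget the \emph{best} small ribbon, so that unintended interactions have almost nothing to gain. A separate argument shows that lining up several clusters of points gives a strict advantage. This advantage is lost when another gadget crosses the line, and thickening amplifies the loss.

Tiny clusters have been used to count triangulations by Rutschmann and Wettstein~\cite{RW} and by Bouvel, F\'eray, Goaoc and Koechlin~\cite{BFGK}. Other borrowed ideas are credited where they occur.

\subsection{Detailed Results}

A point set is in \emph{general position} if no three of its points are collinear. Coordinates are rational and are written in binary.

\begin{prob}\label{prob:count}
\myprob{\polys}{A planar point set $Q$ in general position}{The number of polygonalisations of $Q$, denoted by $\Pol(Q)$}
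\end{prob}

\begin{thm}\label{thm:count}
Let $\varepsilon>0$. Unless $\collapse$, no randomised polynomial-time algorithm approximates \polys\ within a factor of $2^{|Q|^{1-\varepsilon}}$ with probability at least $3/4$.
\end{thm}

\begin{prob}\label{prob:sample}
\myprob{\samp}{A planar point set $Q$ in general position}{A random polygonalisation of $Q$ whose distribution is within total variation distance $1/2$ of uniform}
\end{prob}

\begin{thm}\label{thm:sample}
Unless $\collapse$, no randomised polynomial-time algorithm solves \samp.
\end{thm}

Both theorems are proved in Section~\ref{sec:hard}. If $\collapse$ then the polynomial hierarchy collapses~\cite{KL}. We need this assumption because the best ribbon is given to the reduction as advice. We do not obtain the theorems from $\mathrm{NP}\ne\mathrm{RP}$ alone.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Two segments \emph{cross} if they meet in a single point interior to both. A \emph{linear forest} is a graph whose components are paths, possibly with one vertex. A vertex of degree $d$ in a linear forest carries $2-d$ \emph{loose ends}, so each path has two.

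Our constructions use a bounded number of scales, each \emph{small} with respect to the earlier ones. Smallness always means that polynomially many polynomials of bounded degree have the signs that they have just above zero. A \emph{generic} perturbation is a small one which avoids the zeros of polynomially many non-zero polynomials of bounded degree, and it can be chosen one coordinate at a time. Both kinds of choice take polynomial time.

A finite point set is \emph{flat} if any three collinear points lie on a vertical line. In a flat set, an edge between two points of a vertical line is a \emph{chord}, and we draw it just to the left of that line. All other edges are \emph{straight}. A chord \emph{covers} the part of its line strictly between its ends. Two chords cross if they lie on the same line and their ends interleave. A chord crosses a straight edge if that edge meets the covered part and extends to the left of it.

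\begin{prop}\label{prop:bend}
For small $\rho>0$, the map $(x,y)\mapsto(x-\rho y^2,y)$ takes a flat set to a set in general position. Two edges cross in the flat set if and only if the corresponding segments cross in the image.
\end{prop}
\begin{proof}
Non-collinear triples keep their orientations. Of three points on a vertical line, the middle one is mapped to the right of the segment joining the images of the other two. These orientations give the crossing rules above.
\end{proof}

We use the following known results.
\begin{enumerate}
\item[(K1)] For infinitely many $\nu$, there is a set of $\nu$ points in general position with $\Omega(4.64^\nu)$ polygonalisations~\cite{GNT}.
\item[(K2)] Satisfiability is NP-complete for CNF formulas with a planar incidence graph in which every clause has two or three literals, and every variable occurs twice positively and once negatively~\cite{DJPSY}.
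\item[(K3)] A planar graph of maximum degree at most four can be drawn in polynomial time in a square grid of polynomial size, with its edges as internally disjoint grid paths~\cite{Val}.
\item[(K4)] A language decided with bounded error in polynomial time, given advice of polynomial length, is in P/poly~\cite{Adl}.
\end{enumerate}

\section{An intermediate problem}

\begin{defn}
A \emph{layout} has $w$ \emph{tracks}, which are the lines $y=1,\dots,y=w$. Each track is divided at \emph{junctions} into intervals of length two, called \emph{slots}. Each slot contains a \emph{centre} and has one, two or three \emph{candidates}. These are pairwise non-parallel, non-vertical segments which have the centre in their interiors and lie strictly between the vertical lines through the slot's junctions.

The \emph{detour} of a candidate is the three-segment path which goes from the left junction to the candidate's left end, along the candidate, and on to the right junction. Detours of different tracks must be disjoint unless their candidates cross.

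A layout is specified by a \emph{period}, consisting of $k$ consecutive slots from each track. The other periods are its translates by multiples of $(2k,0)$, and candidates in different periods do not cross. The \emph{size} of the layout is $m=wk$. A \emph{solution} is a choice of one candidate from each slot of a period such that no two cross.
\end{defn}

\begin{prob}\label{prob:detours}
\myprob{\detours}{A layout}{Whether it has a solution}
\end{prob}

\begin{lem}\label{lem:layout}
\detours\ is NP-hard.
\end{lem}
\begin{proof}
Take a formula as in (K2), and draw its incidence graph using (K3). After refining the grid and rerouting near each variable, we may assume that the two positive edges of a variable leave it in opposite directions. Rotate by $45^\circ$ and scale, so that the grid vertices are the integer points with even coordinate sum. Each grid vertex is the midpoint of a slot. Choose a period containing the whole drawing.

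Place a \emph{port} at the midpoint of every grid edge used by the drawing, and move the ports horizontally by generic amounts. The centre of a variable's slot is the point where the segment between its two positive ports meets the track. Its candidates are that segment and the segment from the centre to its negative port. Every other slot is centred at its grid vertex, and has one candidate from the centre to each adjacent port. A slot without ports has one short horizontal candidate. Finally, extend every candidate slightly at both ends. A candidate \emph{claims} the ports on it.

By genericity, two candidates through a common centre or port cross there. A detour is at distance less than $1/2$ from its track except very near the ports that it claims, and it stays away from all other ports. Hence we have a layout, and candidates of different slots cross exactly when they claim a common port.

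An edge of the drawing with $i$ interior grid vertices has $i+1$ ports, and each interior vertex must claim one of its two. This can be done without conflict unless the variable and the clause both claim their ports on that edge. Regard a variable as claiming the ports of its false literal. Then a clause can claim a port exactly when the corresponding literal is true. So there is a solution if and only if the formula is satisfiable.
\end{proof}

\section{Ribbons}

\subsection{Definitions}

Informally, a ribbon is a sequence of columns of points in which an edge may skip a column only inside a block. It may also turn back on itself once.

\begin{defn}
A \emph{block} of \emph{width} $j$ is a finite flat subset of $[j]\times\mathbb R$. It has $j$ \emph{columns}, some of which may be empty. An \emph{arm} is a sequence of blocks placed side by side from left to right. Its allowed edges lie within a block, or join the last column of one block to the first column of the next.

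A \emph{ribbon} consists of a right arm and a possibly empty left arm. The left arm, together with the drawings of its chords, is rotated through $180^\circ$ and placed immediately to the left of the right arm. The gap between the arms is the \emph{fold}. Edges are also allowed between the two columns next to the fold, and the two blocks next to it are \emph{partners}. The ribbon is \emph{proper} if its right arm has more columns than its left arm. Its \emph{width} is the largest width of a block.
\end{defn}

\begin{defn}
A \emph{thread} of a ribbon $C$ is a crossing-free Hamiltonian path of allowed edges from the lowest to the highest point of the rightmost column. We write $p(C)$ for the number of threads and $|C|$ for the number of points.
\end{defn}

Edges between adjacent columns cross exactly when their ends appear in opposite orders. So $p(C)$ depends only on the order within each column and on the orientations of triples within each block. These are strict linear inequalities in the heights, so the heights may be taken to have polynomial bit-length.

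Let $M\cdot C$ be the ribbon formed by $M$ generic vertical translates of $C$ lying in disjoint horizontal bands. This is our thickening operation.

\begin{lem}\label{lem:stack}
\textup{(i)} $p(M\cdot C)\ge p(C)^M$.

\textup{(ii)} If $C$ is proper and has width one, then some ribbon $C'$ of width one with empty left arm has no more columns than $C$, and satisfies $|C'|=|C|$ and $p(C')\ge p(C)$.
\end{lem}
\begin{proof}
For (i), join the threads of successive translates by chords in the rightmost column. For (ii), undo the rotation of the left arm and put its $i$th column below the $i$th column of the right arm. Edges across the fold become nested chords, and the rightmost column is unchanged.
\end{proof}

\subsection{Turning forests into threads}

A loose end of a linear forest in a ribbon is \emph{exposed} if it lies in the last column of an arm, counting outwards from the fold. If the left arm is empty, a loose end in the first column which is not covered by a chord is also exposed. The next lemma says that exposed ends have constant cost, and that other ends have cost proportional to the length of the ribbon. Its first step is in the spirit of P\'osa's rotations~\cite{Pos}.

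\begin{lem}\label{lem:repair}
Let $C$ be a non-empty ribbon with $k$ columns. Let $\mathcal F$ be a set of crossing-free spanning linear forests of allowed edges, each with at most $a$ exposed loose ends and at most $b$ others. For some $W=O(a+(b+1)k)$ there is a proper ribbon $C'$, obtained from $C$ by adding at most $W$ points and $O(k+\log W)$ blocks of width one, such that
\[|\mathcal F|\le(|C|+W)^{O(W)}\,p(C').\]
\end{lem}
\begin{proof}
We turn each forest into a thread using two operations.

\emph{Pushing} moves a loose end one column outwards. Suppose that it is at a point $v$ of the right arm; the left arm is symmetric. The straight edges divide the vertical strip to the right of $v$ into convex regions. Choose one with $v$ on its boundary, and let $I$ be its right side. There are three cases.
\begin{itemize}
\item Some chord has both ends in $I$. Delete an outermost such chord. Its ends are now uncovered and lie on different paths. Join $v$ to one which is not on the path of $v$.
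\item $I$ is a single point $u$. Then $u$ is the common end of the two edges bounding the region. Move the upper edge to a new point just above $u$. These two points lie on different paths, and we join $v$ to one which is not on its own path.
\item Otherwise, join $v$ to a new point in the interior of $I$.
\end{itemize}
Each case gives a crossing-free linear forest, adds at most one point and changes $O(1)$ edges. The other loose ends stay where they are, and remain exposed if they were.

\emph{Capping} applies when $e\ge3$ ends are exposed on one side of the ribbon. List them by height and form $\lfloor e/3\rfloor$ consecutive triples. Add a new column on that side. In each triple in turn, some two adjacent ends belong to different paths, and we join both to one new point. Join every remaining end to a new point of its own, keeping the order. This uses at most $e$ points and leaves $e-2\lfloor e/3\rfloor$ ends. Repeating it leaves at most two ends, using $O(e)$ points and $O(\log e)$ columns in total.

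Now push every loose end until it is exposed, and cap on the left. Move each of the at most two ends remaining there to the right, as follows. Extend the remaining ends to a new leftmost column with one point for each. Then continue the uppermost through a new point on every other column, placed above all existing edges. Next cap on the right. Exactly two ends remain, since their number is positive and even, so the forest is a single path. Extend its ends through new columns of two points each until the ribbon is proper, using at least one such column. The result is a thread.

We have added $O(a+(b+1)k)$ points and changed that many edges. The height of a new point matters only up to its position among the existing points of its column and the lines through pairs of existing points. So the resulting ribbon is one of $(|C|+W)^{O(W)}$ possibilities. The forest is determined by this ribbon, the thread and the list of changed edges. Take $C'$ to be the possibility with the most threads.
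\end{proof}

\subsection{Wide blocks have more threads}

Let $R$ be the supremum of $\ln p(C)/|C|$ over proper ribbons of width one. We shall show that a single wide block beats $R$. As in Kesten's pattern theorem~\cite{Kes}, we find a local pattern which is common and can be replaced. The replacement needs three columns to line up at the right place, so we must guess where it will occur. The next lemma shows that a good guess is cheap. It is an instance of quantitative differentiation~\cite{Che}.

\begin{lem}\label{lem:guess}
For every $\beta\in(0,1)$ there are an integer $n_0$ and finitely many constants $\gamma_r>0$ with the following property. For every large multiple $n$ of $n_0$, there are families $\mathcal G_r$ of non-decreasing functions $[n]\to\mathbb Z$, with $|\mathcal G_r|\le2^{\gamma_rn}$, such that every increasing function $f$ from a set of at least $\beta n$ elements of $[n]$ into $[n]$ agrees with a member of some $\mathcal G_r$ in at least $5\gamma_rn$ places.
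\end{lem}
\begin{proof}
Let $b$ be a large integer depending on $\beta$, and let $n_0=b^{b^2}$. Extend $f$ to a non-decreasing function $[0,n]\to[0,n]$. Let $f_r$ be its linear interpolation at the multiples of $b^r$. For $0\le r\le b^2$, the length of the graph of $f_r$ lies in $[n,2n]$ and does not increase with $r$. So for some $r<b^2$, the lengths for $f_r$ and $f_{r+1}$ differ by at most $n/b^2$.

Put $D=b^r$ and divide $[0,n]$ into intervals of length $bD$. Discard an interval if $f$ rises by more than $4bD/\beta$ on it, or if the two lengths differ by more than $4D/(\beta b)$ on it. Each rule discards total length at most $\beta n/4$.

A curve of length $\ell+e$ between two points at distance $\ell$ stays within $\frac12\sqrt{2\ell e+e^2}$ of the line through them. On a remaining interval we have $\ell\le5bD/\beta$, and the slope of $f_{r+1}$ is at most $4/\beta$. Hence $|f-f_{r+1}|=O(D/\beta^2)$ at its multiples of $D$. By monotonicity, the same bound holds throughout the interval.

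Round the values of $f$ at the multiples of $bD$ down to multiples of $D$, interpolate linearly, and take integer parts. The resulting non-decreasing function is within $O(D/\beta^2)$ of $f$ on at least $\beta n/2$ elements of the original domain. So after adding a suitable integer of size $O(D/\beta^2)$, it agrees with $f$ in at least $\kappa n/D$ of them, where $\kappa>0$ depends only on $\beta$.

Let $\mathcal G_r$ consist of all functions that can arise in this way, and let $\gamma_r=\kappa/(5D)$. The rounded values form a non-decreasing sequence of $n/(bD)+1$ terms from a set of size $n/D+1$. Thus $\log_2|\mathcal G_r|=O(n\log b/(bD))$ for large $n$. This is at most $\gamma_rn$ when $b$ is large enough.
\end{proof}

\begin{lem}\label{lem:gain}
There is a ribbon $K$, consisting of one block, with $\ln p(K)>R|K|$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:stack}(ii), $R$ is unchanged if we consider only ribbons with empty left arm. Let $C$ be such a ribbon, of width one and with $n$ points. A \emph{passage} of a thread is a single point, or two consecutive points of a column joined by a chord, whose two remaining edges go one to the left and one to the right. There are three types of passage, since a two-point passage can have its left edge at either point.

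\begin{claim}\label{claim:passages}
There is a constant $\omega\in(0,1)$ such that the sum over all threads of $\omega^{\text{number of passages}}$ is $O(4.61^n)$, uniformly in $C$.
\end{claim}

\textit{Proof of Claim~\ref{claim:passages}:} Give each end of the thread a dummy edge to the right. A thread is determined by its chords and by the numbers of left and right edges at each point. Weight each right edge at a point by $2^{-1/2}$, each left edge by $2^{1/2}$, and each passage by $\omega$. The edge weights cancel, and the dummy edges change the weight by only a constant factor. We bound the total weight of the descriptions of one column; compare the analysis of a convex chain in~\cite{GNT}.

The chords of a column form paths whose vertex sets are a non-crossing partition. The number of crossing-free spanning paths on $j$ points in convex position is $a_1=1$ or, for $j\ge2$, $a_j=j2^{j-3}$. For $j\ge 2$, exactly $2^{j-2}$ of them start at a given point. Put
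\[A(y)=\sum_{j\ge1}a_jy^j=\frac{3y}4+\frac{y}{4(1-2y)^2}.\]
A path nested inside another is covered, so both its ends continue to the right. The generating function for a covered interval, with $z$ marking points, is therefore the least solution of $H=1+\frac12A(zH)$.

An end of an outermost path can continue to the left only if it is the lowest or highest point of that path. So an outermost path on $j$ given points has $a_j$ forms with no left edge, $2^{j-1}$ with one, and one with two. The generating function for an outermost path and its contents is thus
\[B(z)=\sum_{j\ge1}\Bigl(\frac{a_j}2+2^{j-1}+2\Bigr)z^jH^{j-1}-(1-\omega)(z+2z^2).\]
Take $y=5/18$, $H_0=1+\frac12A(y)=983/768$ and $z=y/H_0$. Then $H(z)\le H_0$ and $1/z<4.61$. At $\omega=0$ we have
\[B(z)\le\frac1{H_0}\Bigl(\frac{215}{768}+\frac58+\frac{10}{13}\Bigr)-z-2z^2<0.997.\]
Hence $B(z)\le1$ for some $\omega>0$. A column is a sequence of outermost paths with their contents, so by induction a column of $\nu$ points has total weight at most $z^{-\nu}$. This proves Claim~\ref{claim:passages}.

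\medskip
It follows that $R$ is finite. It also follows that, for some constant $\beta>0$, only $O(4.62^n)$ threads have fewer than $9\beta n$ passages.

Suppose first that $R<\ln4.63$. Take a large set from (K1), and perturb and scale it to have distinct positive integer $x$-coordinates. Replace its rightmost point by two very close points on the same vertical line. This is a block, and opening each polygonalisation at that point gives a different thread. So it is a suitable $K$.

Now suppose that $R\ge\ln4.63$. Apply Lemma~\ref{lem:guess} to $\beta$. Choose $C$ with $\ln p(C)\ge(R-\xi)|C|$, where $\xi$ is less than $0.001$ and less than every $\gamma_r/2$. By Lemma~\ref{lem:stack}(i), we may make $n=|C|$ an arbitrarily large multiple of $n_0$ while keeping the number of columns fixed. At least half of the threads then have at least $9\beta n$ passages. So there are a type of passage and a residue class of columns modulo three such that $\Omega(p(C))$ threads have at least $\beta n$ passages of that type in those columns. We consider only these threads and passages.

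Group each of these columns with its two neighbours. In the neighbouring columns, give the $i$th lowest point height $i$. To a passage associate the pair $(\sigma,j)$, where $\sigma$ is the sum of the heights of its two neighbours on the thread and $j$ is the rank of its lowest point. Both coordinates increase strictly up the column, since two passages with the same two neighbours would form a cycle. Add to both coordinates the number of points in earlier groups. The pairs of a thread then form an increasing function as in Lemma~\ref{lem:guess}. Hence there are $r$ and $G\in\mathcal G_r$ such that $\Omega(2^{-\gamma_rn}p(C))$ threads have at least $5\gamma_rn$ passages with $G(\sigma)=j$.

We now choose the heights in each middle column, suppressing the offsets. Put its $j$th point above height $\sigma/2$ when $G(\sigma)\le j$, and below it otherwise. This is possible because $G$ is non-decreasing. Perturb generically, and let $K$ be the result regarded as one block. Every thread of $C$ is a thread of $K$.

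Consider a passage with $G(\sigma)=j$ which is not at the top of its column. Let $u$ be its lowest point and $u'$ the point just above the passage. The segment between its two neighbours meets the column in the gap just below $u$. No chord covers this gap or the passage, because the passage has a left edge. Replace the passage by this segment, and reinsert its points as follows. If $u'$ has a straight edge, let $u'v$ be its lowest straight edge on one side. Otherwise $u'$ has two chords, both going upwards, and we let $u'v$ be the outer one. Replace $u'v$ by the path which descends from $u'$ through consecutive points to $u$ and then goes to $v$. The straight edges keep their order on both sides of the column, and no left edge becomes covered. So the result is a thread.

These replacements can be made independently at alternate passages. This gives at least $2\gamma_rn$ independent choices in each of our threads. Each replacement can be recognised by the edge that skips a column, and it can be undone because the type of passage is fixed. Hence $p(K)=\Omega(2^{\gamma_rn}p(C))$, which exceeds $e^{Rn}$ for large $n$.
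\end{proof}

From now on, $T$ is the width of $K$ and $c=\ln p(K)/|K|-R>0$. Both are absolute constants.

\section{Thickened point sets}

\begin{defn}
A \emph{frame} is a set of $h$ points, called \emph{sites}, partitioned into \emph{rows}. A row consists of equally spaced sites on a non-vertical line, and any three collinear sites must belong to one row. Each site $v$ is given a finite set of heights $Y_v\subseteq(-1,1)$. We write $n=\sum_v|Y_v|$.
\end{defn}

A frame determines a point set $Q$ as follows. Draw a small circle around each site. On it, mark the directions to the other sites and four further directions near the four axis directions. Place two \emph{ring points} on the circle, very close to each marked direction and on either side of it. There are $O(h^2)$ ring points.

For a much smaller $\zeta>0$, the \emph{needle} of $v$ is the vertical segment from $v-(0,\zeta)$ to $v+(0,\zeta)$. Place the points $v+(0,\zeta y)$, $y\in Y_v$, on it. Perturb the heights and the ring points generically, so that the whole set is flat. Finally apply Proposition~\ref{prop:bend} to obtain $Q$, which is in general position. We always argue in the flat picture. Since $\zeta$ is small, the convex hull of two needles meets a third only if its site lies between theirs in a row. In that case every segment between the two needles meets the third.

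\subsection{A lower bound}

A simple polygonal path through sites \emph{carries} a ribbon if its sites correspond in order to the columns, and the following hold.
\begin{itemize}
\item Each arm, read outwards from the fold, runs strictly from left to right. If there is a fold, its two sites lie on a vertical line.
\item Each block of width at least two occupies a row. The sets $Y_v$ are the heights of its columns before any rotation, up to a common positive scaling.
\item A block of width one at $v$ has $|Y_v|$ points.
\end{itemize}

\begin{lem}\label{lem:lower}
If the sites are covered by disjoint paths carrying proper ribbons, then $\Pol(Q)\ge\prod p(C)$, where the product is over the non-empty ribbons $C$.
\end{lem}
\begin{proof}
Each thread gives a crossing-free path on the corresponding needles, with the edges across the fold becoming nested chords. It stays within distance $\zeta$ of the carrying path.

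Extend the carrying paths to a plane spanning tree on the sites. Join the ring points of each site into a convex polygon. For each tree edge, remove the two short ring edges that it crosses, and join their ends by two segments running on either side of it. This gives a simple polygon through all the ring points, with the tree and all the threads in its interior.

A thread ends at the top and bottom points of its last needle, and none of its edges enters the right half of that site's circle. Remove the short ring edge at the extra marked direction pointing to the right, and join its ends to the ends of the thread in order. Doing this for every thread gives a polygonalisation. Different choices of threads give different polygonalisations.
\end{proof}

\subsection{An upper bound}

Let $L$ be a large integer. A ribbon is \emph{small} if it is proper and has at most $L^2$ columns and at most $L^{15}$ points. For $j\in[T]$, let $r_j$ be the maximum of $\ln p(C)/|C|$ over small ribbons of width at most $j$. Then
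\begin{equation}\label{eq:rates}
0\le r_1\le\dots\le r_T\le15\ln L\qquad\text{and}\qquad r_T-r_1\ge c.
\end{equation}

Fix $t$ with $2\le t\le T$. A block is \emph{special} if it or its partner has width $t$. Let $s(C)$ be the number of points in the special blocks of $C$.

A polygonalisation \emph{spans} a row if each gap between consecutive sites of the row is traversed by an edge with both ends on needles of that row. Two rows whose segments cross cannot both be spanned. A row is \emph{active} if it has $t$ sites and is spanned, or if one of its sites lies on the same vertical line as a site of such a row.

\begin{lem}\label{lem:upper}
Suppose that $h\le L^5$, that $n\ge L^{17}$, and that no row has more than $t$ sites. Let $\mathcal P$ be a set of polygonalisations of $Q$, each having at most $S$ needle points on active rows.
\begin{enumerate}
\item[\textup{(i)}] Suppose that $g,\lambda\ge0$ and that $\ln p(C)\le g|C|+\lambda s(C)$ for every small ribbon of width at most $t$. Then
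$\ln|\mathcal P|\le gn+\lambda S+O\bigl((g+\lambda+\ln n)\,n/L\bigr)$.
\item[\textup{(ii)}] $\ln|\mathcal P|\le r_{t-1}n+O\bigl((n/L+S)\ln n\bigr)$.
\end{enumerate}
\end{lem}
\begin{proof}
Informally, we divide the needles until each part has only one neighbour on each side. The parts then line up into ribbons.

Formally, take a member of $\mathcal P$ and delete the $O(h^2)$ edges at ring points. A crossing-free linear forest on the needle points remains. A \emph{mark} is a needle point, or a place where a straight edge crosses a needle. The marks divide the straight edges into \emph{links}. We shall divide the needles into intervals called \emph{pieces}. To \emph{cut} at a mark is to delete the at most two edges at that mark, and to divide its piece just above it.

A \emph{connection} is a link, or a chord between different pieces. A link uses the right side of one piece and the left side of another, while a chord uses two left sides. A \emph{bundle} is the set of all connections between two given pieces, if it is non-empty. The connections of a bundle are consecutive on both sides that they use, because any connection starting between two of them is trapped in the region between them. Moreover, the pieces and bundles form a simple planar graph, so there are at most three times as many bundles as pieces.

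\begin{claim}\label{claim:cuts}
After $O(n/L^2)$ cuts, we can ensure that each piece has at most $L^{12}$ points, and that each side of each piece is used by at most one bundle.
\end{claim}

\textit{Proof of Claim~\ref{claim:cuts}:} First make at most $n/L^{12}$ cuts to meet the size bound. There are now at most $X=h+n/L^{12}$ pieces. A \emph{break} is a pair of consecutive bundles on one side of a piece. We remove a break by cutting at the highest mark of its lower bundle.

Process the needles from right to left, removing all breaks on right sides. Each cut removes one such break and splits at most one bundle of links on the left side. So it creates at most one new break on a right side, and that break is on a needle further left. The number of breaks on right sides is initially $O(X)$ and never increases. Hence we make $O(X)$ cuts on each needle, and finish with $O(hX)$ pieces.

Now process the needles from left to right, removing all breaks on left sides. Such a cut splits no bundle on the left side. It also creates no new connection, since a chord inside the piece which covered the mark would cross the connection at that mark. It may split the single bundle on the right side. This creates at most one break on a left side, on a needle further right, and none on a right side. Hence we make $O(hX)$ cuts on each needle. The total is $O(h^2X)=O(L^{15}+n/L^2)=O(n/L^2)$, which proves Claim~\ref{claim:cuts}.

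\medskip
The graph of pieces and bundles now has maximum degree two. A piece of degree two has a neighbour strictly to its right, so there are no cycles. For the same reason, each component either runs from left to right, or consists of two such paths joined at their left ends by a bundle of chords. We regard these paths as arms and that bundle as the fold.

On each arm, group consecutive pieces belonging to the same row into a block. Their sites are consecutive in that row, so the block is an affine image of its heights. An edge with more than one link lies within one block. Thus each component is a ribbon, and the surviving edges form a crossing-free linear forest of allowed edges in it. A block of width $t$ occupies a spanned row, so every special block lies on an active row.

Next use Baker's shifting technique~\cite{Bak}. Number the gaps between consecutive blocks of each component, and delete all edges in every $L$th gap. Some offset deletes at most $n/L$ edges. The components fall into $O(n/L^2)$ ribbons, each with at most $TL$ columns and at most $TL^{13}$ points. Here a part not containing a fold is regarded as a right arm. The loose ends created by this step are exposed, and the earlier steps created only $O(n/L^2)$ loose ends.

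The \emph{record} of the polygonalisation lists the deleted edges, the points of each piece, the arrangement of the pieces into ribbons, and the numbers of exposed and other loose ends in each ribbon. There are $\exp(O(n\ln n/L))$ possible records. A polygonalisation is determined by its record and the forests in its ribbons.

Fix a record, and apply Lemma~\ref{lem:repair} to each non-empty ribbon. The numbers $W$ have sum $O(n/L+L\cdot n/L^2)=O(n/L)$, and each is $O(L^{14})$. So the resulting ribbons $C'$ are small and have width at most $t$, and
\[\sum|C'|\le n+O(n/L),\qquad\sum s(C')\le S+O(n/L).\]
At most $\exp(O(n\ln n/L))\prod p(C')$ members of $\mathcal P$ have this record. Part (i) follows.

For (ii), also remove every block of width $t$ before forming the record, deleting the at most $2S$ edges at its points. The new loose ends in the remaining blocks are exposed. The same argument applies with $n/L+S$ in place of $n/L$, and every $C'$ now has width at most $t-1$.
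\end{proof}

\section{Hardness of \polys\ and \samp}\label{sec:hard}

\subsection{Choosing the gadgets}

Let $m$ be the size of a layout. Asymptotic notation in this section refers to $m\to\infty$. Put $\delta=m^{-2}$ and $L=m^{4T+4}$. Everything in this subsection depends only on $m$.

By \eqref{eq:rates}, there is a least $t\le T$ with $r_t-r_1\ge c\delta^{T-t}$, and $t\ge2$. Write $\Delta=r_t-r_1$ and $g=r_1+2\delta\Delta$. By the minimality of $t$,
\begin{equation}\label{eq:Delta}
\Delta\ge cm^{-2T}\qquad\text{and}\qquad g\ge r_{t-1}+\delta\Delta.
\end{equation}

Let $C^\circ$ be a small ribbon of width one attaining $r_1$. By Lemma~\ref{lem:stack}(ii), we may take its left arm to be empty. Let its columns have sizes $\nu_1,\dots,\nu_\ell$ from left to right.

Let $\lambda$ be the maximum of $(\ln p(C)-g|C|)/s(C)$ over small ribbons of width at most $t$ with $s(C)>0$. Let $C^*$ attain it, and write $s^*=s(C^*)$. The hypothesis of Lemma~\ref{lem:upper}(i) then holds for $g$ and $\lambda$, with equality for $C^*$.

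\begin{lem}\label{lem:gadget}
We have $\Delta/2\le\lambda=O(\ln m)$ and $|C^*|=O(s^*m^2\ln m/\Delta)$.
\end{lem}
\begin{proof}
A ribbon $C$ attaining $r_t$ has $0<s(C)\le|C|$, so $\lambda\ge r_t-g\ge\Delta/2$.

Now take a generic frame consisting of one path which carries $L^{17}\cdot C^*$. Its active rows always hold at most $L^{17}s^*$ points. Comparing Lemma~\ref{lem:lower} with Lemma~\ref{lem:upper}(ii), and dividing by $L^{17}$, gives
\[g|C^*|+\lambda s^*\le r_{t-1}|C^*|+O\bigl((|C^*|/L+s^*)\ln m\bigr).\]
By \eqref{eq:Delta}, we have $g-r_{t-1}\ge\delta\Delta$ and $\ln m/L=o(\delta\Delta)$. Hence $\frac12\delta\Delta|C^*|+\lambda s^*=O(s^*\ln m)$, which gives both upper bounds.
\end{proof}

\subsection{The reduction}

\begin{lem}\label{lem:main}
Fix an integer $d\ge17$. For each large $m$ there is an advice string of polynomial length with the following property. Given the advice and a layout of size $m$, we can compute in polynomial time a point set $Q$ in general position and integers $\tau$ and $n$, with $L^d\le n\le|Q|\le2n$, such that the following hold.
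\begin{enumerate}
\item[\textup{(i)}] If the layout has a solution, then $\Pol(Q)\ge e^{\tau+n/L}$.
\item[\textup{(ii)}] From all but at most $e^{\tau-n/L}$ polygonalisations of $Q$, a solution can be read off in polynomial time.
\end{enumerate}
\end{lem}
\begin{proof}
Informally, we lay thickened copies of $C^*$ along the tracks and stretch some special blocks along the candidates. Each candidate of a slot receives its own copy of the block. The points of an unused candidate are absorbed by copies of $C^\circ$.

Formally, we first place $m$ unthickened copies of $C^*$. Let $\eta>0$ be small. To \emph{pack} a sequence of blocks at a point is to place their rows from left to right on a horizontal segment there, of length much smaller than $\eta$. There are two cases. In each we choose a \emph{main} arm of $C^*$, and numbers $q$ and $\mu$ such that we use $q$ periods, each candidate receives at least $\mu$ special points, and
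\begin{equation}\label{eq:qmu}
q\mu=\Omega(s^*/\ln m).
\end{equation}

\emph{Case 1: at least half of the special points lie outside the partner blocks.} One arm, the main arm, contains pairwise non-adjacent blocks of width $t$ which are not partners and which hold at least $s^*/8$ points in total. Let their sizes be $\mu_1\ge\mu_2\ge\cdots$. There are at most $L^2$ of them, so some $q$ satisfies $q\mu_q\ge s^*/(8+16\ln L)$. Put $\mu=\mu_q$, and call the $q$ largest blocks \emph{long}.

In $q$ consecutive periods, each track has $kq$ slots. Divide them into $k$ stretches of $q$ consecutive slots, and give each stretch one copy of $C^*$. The $i$th long block along the arm receives one row on each candidate of the $i$th slot, running from end to end. Pack the blocks between two successive long blocks at the junction between their slots. Pack those before the first long block just after the start of the stretch, and those after the last just before its end. Pack the other arm starting at distance $\eta$ vertically below the first site of the main arm.

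\emph{Case 2: more than half of the special points lie in the two partner blocks.} Let the main arm be one whose first block has width $t$. Put $q=1$, and let $\mu$ be the number of points in the partners. Give each slot of one period its own copy of $C^*$. Each candidate receives rows for both partners. The row of the main arm runs along the candidate, and the rest of that arm is packed just before the right junction.

If the other partner has width $t$, its row is the same row translated down by $\eta$, and the rest of its arm is packed at distance $\eta$ below the rest of the main arm. Otherwise, its row is packed starting at distance $\eta$ vertically below the candidate's left end, and the rest of its arm is packed at distance $\eta$ below the centre.

\medskip
In both cases, a choice of one candidate per slot determines $m$ simple paths, each with the shape needed to carry $C^*$. They cover all sites except those of the unchosen candidates. If the chosen candidates do not cross, then the paths are disjoint. Perturb the rows generically, keeping the two sites of each fold on a vertical line. Now no path contains a site of an unchosen candidate.

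Next replace the whole picture by $\ell$ nearby \emph{layers}. Choose small $\eta'$ and much smaller $\eta''$. In layer $i$, translate the sites of main arms by $(i\eta'',-i\eta')$, and those of the other arms by $(i\eta'',i\eta')$. The $\ell$ versions of a path are disjoint, being parallel along the arms and nested at the fold. The $\ell$ versions of a site appear from left to right in the order of their layers. Perturb generically once more. The sites now form a frame, and only the two sites of a fold share a vertical line.

Give the sites of layer $i$ the heights of the corresponding columns of $(L^d\nu_i)\cdot C^*$, scaled into $(-1,1)$. Let $Q$ be the resulting point set, and let $n$ be its number of needle points. Write $M=L^d|C^\circ|$. For any choice of candidates, the unchosen ones hold $n'\le2mMs^*$ points, and $n=mM|C^*|+n'$. There are $h\le3mL^4\le L^5$ sites, so $L^d\le n\le|Q|\le2n$. Also $n$ is polynomial in $m$.

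Put
\[\Theta=gn+\lambda mMs^*\qquad\text{and}\qquad\Gamma=\lambda q\mu M.\]
By \eqref{eq:qmu} and Lemma~\ref{lem:gadget}, we have $\Gamma=\Omega(\Delta Ms^*/\ln m)$. By Lemma~\ref{lem:gadget} and \eqref{eq:Delta},
\begin{equation}\label{eq:error}
\frac{n\ln n}L=O\Bigl(\frac{m^3Ms^*\ln^2m}{\Delta L}\Bigr)=O\Bigl(\frac{\Delta Ms^*\ln^2m}m\Bigr)=o(\Gamma).
\end{equation}
Let $\tau$ be an integer within distance one of $\Theta-\Gamma/2$. The advice consists of $t$, $C^\circ$, $C^*$ and approximations to $g$ and $\lambda$, so $Q$ and $\tau$ can be computed in polynomial time.

To prove (i), use the same solution in every period. In layer $i$ we obtain $m$ paths carrying $(L^d\nu_i)\cdot C^*$. Consider a site of an unchosen candidate, corresponding to a column of $C^*$ with $\nu$ points. The path through its $\ell$ versions carries $(L^d\nu)\cdot C^\circ$. All these paths are disjoint and cover the sites. By Lemmas~\ref{lem:stack} and~\ref{lem:lower},
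\[\ln\Pol(Q)\ge mM\bigl(g|C^*|+\lambda s^*\bigr)+r_1n'=\Theta-2\delta\Delta n'\ge\Theta-\frac{4\Delta Ms^*}m.\]
This is $\Theta-o(\Gamma)$, so (i) follows from \eqref{eq:error}.

To prove (ii), say that a polygonalisation \emph{selects} a candidate if some row given to that candidate, in some layer, is active. In that case it spans a row of $t$ sites running along the candidate. Hence it never selects two crossing candidates. In particular, it selects at most one in each slot. Call the polygonalisation \emph{good} if, in some period, it selects a candidate in every slot. These candidates form a solution and can be found in polynomial time.

If a polygonalisation is not good, then each of the $q$ periods has a slot with no selected candidate. So its active rows hold at most $mMs^*-q\mu M$ points. By Lemma~\ref{lem:upper}(i) and \eqref{eq:error}, there are at most $\exp(\Theta-\Gamma+o(\Gamma))$ such polygonalisations. This is at most $e^{\tau-n/L}$ for large $m$.
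\end{proof}

The two theorems follow.

{\renewcommand{\thethm}{\ref{thm:count}}
\begin{thm}
Let $\varepsilon>0$. Unless $\collapse$, no randomised polynomial-time algorithm approximates \polys\ within a factor of $2^{|Q|^{1-\varepsilon}}$ with probability at least $3/4$.
\end{thm}}
\begin{proof}
We may assume that $\varepsilon<1$. Apply Lemma~\ref{lem:main} with $d\ge2/\varepsilon$. If the layout has a solution then $\Pol(Q)\ge e^{\tau+n/L}$, and otherwise $\Pol(Q)\le e^{\tau-n/L}$. For large $m$ we have $n/L\ge n^{1-\varepsilon/2}>2|Q|^{1-\varepsilon}$. So comparing the approximation with $e^\tau$ decides \detours\ with bounded error. The theorem follows from Lemma~\ref{lem:layout} and (K4).
\end{proof}

{\renewcommand{\thethm}{\ref{thm:sample}}
\begin{thm}
Unless $\collapse$, no randomised polynomial-time algorithm solves \samp.
\end{thm}}
\begin{proof}
Apply Lemma~\ref{lem:main} with $d=17$. If the layout has a solution, then a uniformly random polygonalisation reveals one with probability at least $1-e^{-2n/L}$. The output of the sampler therefore reveals one with probability at least $1/3$. Solutions can be checked, so a constant number of samples decides \detours\ with bounded error. The theorem follows from Lemma~\ref{lem:layout} and (K4).
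\end{proof}

\section*{Index of problems}

\noindent\detours\dotfill Problem~\ref{prob:detours}\\
\polys\dotfill Problem~\ref{prob:count}\\
\samp\dotfill Problem~\ref{prob:sample}

\end{document}
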